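\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}

\title[Conical K\"ahler-Einstein metrics on toric Fano manifolds]{Conical K\"ahler-Einstein metrics on K-unstable toric Fano surfaces and threefolds}
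\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the supremum of the cone angles of K\"ahler-Einstein metrics along an arbitrary smooth pluri-anticanonical divisor on a toric Fano manifold of dimension two or three. It is read off from the Newton polytopes of the divisor. The same formula is false in every dimension at least six.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Fano manifold $X$ of dimension $n\geq2$, an integer $m\geq 1$ and a smooth divisor $D\in|-mK_X|$. For $\lambda\in(0,1]$, consider the equation
\begin{equation}\label{cKE}
\mathrm{Ric}(\omega)=\lambda\omega+\frac{1-\lambda}{m}[D].
\end{equation}
Its solutions are K\"ahler-Einstein metrics with cone angle $2\pi\left(1-\frac{1-\lambda}{m}\right)$ along $D$. We study the number
\[
R(X,D):=\sup\{\lambda\in(0,1]\mid \eqref{cKE}\text{ is solvable}\}.
\]

This number never exceeds the greatest Ricci lower bound $R(X)$, and Donaldson predicted equality for $m=1$ (\cite{Don12}). Versions of this prediction hold when $m$ is large and $D$ is suitably chosen (\cite{SW16,LS14,LXZ22}). For a given divisor it can fail, as Sz\'ekelyhidi discovered on the two K-unstable del Pezzo surfaces. These are the blowup $S_1$ of $\PP^2$ at one point, with exceptional curve $E$, and the blowup $S_2$ at two points, with exceptional curves $A^1,A^2$ and third $(-1)$-curve $B$. They satisfy $R(S_1)=\frac67$ and $R(S_2)=\frac{21}{25}$.

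\begin{theorem}[{\cite{Sze13}}]\label{thm:Sze}
For every $m\geq1$ there are smooth curves $C^i\in|-mK_{S_i}|$ with
\[
R(S_1,C^1)\leq\frac{12m}{14m+1},\qquad R(S_2,C^2)\leq\frac{21m}{25m+2}.
\]
\end{theorem}

Jeong and Park found the exact values for $m=1$.

\begin{theorem}[{\cite[Main Theorem]{JP25}}]\label{thm:JP}
Let $C^i\in|-K_{S_i}|$ be smooth. Then $R(S_1,C^1)=\frac45$, unless $C^1$ touches a fiber of $S_1\to\PP^1$ at a point of $E$, in which case it is $\frac34$. Also $R(S_2,C^2)=\frac{21}{25}$, unless $C^2$ contains one of the points $A^j\cap B$, in which case it is $\frac79$.
\end{theorem}

These four numbers also correspond to walls of K-moduli spaces found by Martinez-Garcia, Papazachariou and Zhao (\cite{MPZ24}). The case $m=2$ on $S_1$ is covered by the wall crossing of Pan, Si and Wu (\cite{PSW23}).

Both $S_1$ and $S_2$ are toric, and Theorem~\ref{thm:Sze} comes from an obstruction that exists on every toric Fano manifold. Each maximal torus $T\subset\Aut(X)$ gives a toric structure on $X$. Let $P_T$ be its anticanonical polytope and $b_T$ the barycenter of $P_T$. Expand an equation of $D$ as $\sum c_u\chi^u$, where $u$ runs over the lattice points of $mP_T$, and let $P_{D,T}$ be the convex hull of the points $u/m$ with $c_u\neq0$. Put
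\[
R^{\tor}(X,D):=\sup\left\{\lambda\in(0,1)\ \middle|\ -\frac{\lambda}{1-\lambda}\,b_T\in P_{D,T}\ \text{ for every maximal torus }T\right\}.
\]
Since the maximal tori are conjugate, only finitely many polytopes are involved. Li's formula for the log Futaki invariant (\cite{Li15}), applied to a varying torus as in \cite{Sze13}, gives $R(X,D)\leq R^{\tor}(X,D)$. In this article we show that this bound is exact for all smooth divisors in dimensions two and three, and that it is not exact in high dimensions.

\begin{mainthm*}
\leavevmode
\begin{enumerate}
\item Let $X$ be a toric Fano manifold of dimension two or three. Then
\[
R(X,D)=R^{\tor}(X,D)
\]
for every $m\geq1$ and every smooth divisor $D\in|-mK_X|$.
\item For every $n\geq6$ there are an $n$-dimensional toric Fano manifold $X$ and a smooth divisor $D\in|-K_X|$ such that $R(X,D)<R^{\tor}(X,D)$.
\end{enumerate}
\end{mainthm*}

We do not know whether the equality holds in dimensions four and five.

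On surfaces the formula takes a closed form. It extends Theorem~\ref{thm:JP} to all $m$, and its case $k=m$ shows that the bounds of Theorem~\ref{thm:Sze} are attained.

\begin{theoremA*}
Let $C\in|-mK_{S_i}|$ be smooth. Put
\[
k=\max_{p\in E}\,(C\cdot E)_p\quad\text{if } i=1,\qquad k=\max_{p\in B\cap(A^1\cup A^2)}(C\cdot B)_p\quad\text{if } i=2.
\]
If $2k\leq m$, then $R(S_i,C)=R(S_i)$. If $2k>m$, then
\[
R(S_1,C)=\frac{12(mk+m-k)}{14mk+13m-12k},\qquad R(S_2,C)=\frac{21(mk+m-k)}{25mk+23m-21k},
\]
with one exception: $R(S_1,C)=\frac34$ if $m=1$ and $C$ touches a fiber at a point of $E$.
\end{theoremA*}

Thirteen of the eighteen toric Fano threefolds are K-unstable. We label them by their Mori-Mukai numbers (see Table~\ref{table}). Donaldson's prediction fails for a general anticanonical surface on exactly three of them.

\begin{theoremB*}
Let $X$ be a smooth toric Fano threefold and let $D\in|-K_X|$ be smooth.
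\begin{enumerate}
\item If $D$ is general, then $R(X,D)=R(X)$ except in the following cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
X&2.36&3.30&4.11\\ \hline
R(X)&31/43&25/33&176/229\\
R(X,D)&31/51&25/34&88/117
\end{array}
\]
In these three cases, the last row is an upper bound for every smooth $D$.
\item Let $X$ be the blowup of $\PP^3$ at a point, with exceptional divisor $E$. Then $R(X,D)=\frac{14}{17}$ if the conic $D\cap E$ is smooth, and $R(X,D)=\frac79$ if it is singular.
\end{enumerate}
\end{theoremB*}

The proof of Theorem~\ref{thm:JP} in \cite{JP25} estimates local $\delta$-invariants through Zariski decompositions. We instead attach a maximal torus to each valuation and compare the valuation with a toric one. The comparison uses bases compatible with two filtrations, as in Abban and Zhuang (\cite{AZ22}), and degeneration to initial terms, as in Blum and Jonsson (\cite[Section~7]{BJ20}).

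\section{K\"ahler-Einstein metrics, K-stability and toric valuations}

By a \emph{valuation} we mean $v=c\cdot\ord_G$, where $G$ is a prime divisor over $X$ and $c\geq0$ is an integer. Its log discrepancy on $X$ is $A(v)$. Put $N_k=h^0(X,-kK_X)$ and
\[
S^{(k)}(v)=\frac{1}{kN_k}\max\sum_{j=1}^{N_k}v(s_j),
\]
where $s_1,\dots,s_{N_k}$ runs over the bases of $H^0(X,-kK_X)$. The maximum is attained by every basis compatible with the filtration defined by $v$. By \cite{BJ20}, the numbers $S^{(k)}(v)$ converge to
\[
S(v)=\frac{c}{(-K_X)^n}\int_0^\infty\mathrm{vol}(-K_X-tG)\,dt.
\]

It is convenient to use the parameter $\gamma=\frac{1-\lambda}{\lambda}$ and to put
\[
\Phi_\gamma(v):=(1+\gamma)A(v)-\frac{\gamma}{m}v(D)-S(v).
\]
For $\Delta=\frac{1-\lambda}{m}D$ we have $\lambda\Phi_\gamma=A_{X,\Delta}-S_{X,\Delta}$. So $(X,\Delta)$ is K-semistable exactly when $\Phi_\gamma\geq0$ on all valuations (\cite{Fuj19,Li17}). As $(X,\frac1mD)$ is log canonical, $\Phi_\gamma(v)$ is a nondecreasing affine function of $\gamma$. Let $\gamma(X,D)$ be the least $\gamma\geq0$ such that $\Phi_\gamma\geq0$ on all valuations. The following is well known.

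\begin{proposition}\label{prop:R}
We have $R(X,D)=1/(1+\gamma(X,D))$.
\end{proposition}

\begin{proof}
The values $\lambda<1$ for which \eqref{cKE} is solvable form an open interval (\cite[Theorem~1.1]{LS14}), so it is enough to consider rational $\lambda$. Solvability implies K-semistability (\cite{Ber16}).

For small $\lambda$, the $\alpha$-invariant of $(X,\Delta)$ is at least $1$ (\cite{Ber13,LS14}), so its $\delta$-invariant is at least $\frac{n+1}{n}$ (\cite{BJ20}). Thus $\Phi_\gamma\geq\frac1nS$ for large $\gamma$. By interpolation, for every $\gamma>\gamma(X,D)$ the function $\Phi_\gamma$ is bounded below by a positive multiple of $S$. This is uniform K-stability. It yields a K\"ahler-Einstein metric on $(X,\Delta)$ by \cite{LTW22}, which is conical by \cite{GP16}.
\end{proof}

From now on $X$ is toric. Let $T\subset\Aut(X)$ be a maximal torus, which we identify with its open orbit. Let $M$ and $N$ be its lattices of characters and of one-parameter subgroups. A \emph{ray} is a primitive generator $\nu\in N$ of a one-dimensional cone of the fan. It corresponds to a prime divisor $D_\nu$ and to a facet $F_\nu$ of
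\[
P=\{u\in M_{\mathbb R}\mid\langle u,\nu\rangle\geq-1\text{ for all rays }\nu\}.
\]
Write $b$ for the barycenter of $P$, and put
\[
\partial_T=\sum_\nu D_\nu,\qquad \eps_\nu=\langle b,\nu\rangle,\qquad\gamma_0=\max_\nu\eps_\nu .
\]
Then $R(X)=1/(1+\gamma_0)$ by \cite{Li11}. We regard sections of $-kK_X$ as Laurent polynomials $f$ with exponents in $kP$. The divisor of such a section is $\dv f+k\partial_T$.

Each $\xi\in N$ defines the toric valuation $v_\xi(\sum c_u\chi^u)=\min\{\langle u,\xi\rangle\mid c_u\neq0\}$. The sum of the terms of $f$ attaining this minimum is denoted by $\ini_\xi f$. By \cite[Section~7]{BJ20},
\begin{equation}\label{eq:toricS}
A(v_\xi)=v_\xi(\partial_T),\qquad S(v_\xi)=A(v_\xi)+\langle b,\xi\rangle,
\end{equation}
and $X$ is K-semistable if and only if $b=0$. It follows from \eqref{eq:toricS} that
\[
\Phi_\gamma(v_\xi)=-\langle b,\xi\rangle-\gamma\min_{u\in P_{D,T}}\langle u,\xi\rangle .
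\]
For $\gamma>0$, this is nonnegative for all $\xi$ if and only if $-b/\gamma\in P_{D,T}$. Hence
\begin{equation}\label{eq:Rtor}
R^{\tor}(X,D)=\frac{1}{1+\gamma^{\tor}(X,D)},
\end{equation}
where $\gamma^{\tor}(X,D)$ is the least $\gamma\geq0$ such that $\Phi_\gamma(v_\xi)\geq0$ for all $T$ and all $\xi$.

We will also use a local form of this formula. Let $\nu_1,\dots,\nu_n$ span a maximal cone, let $x_1,\dots,x_n$ be the toric coordinates on the corresponding chart, and let $f$ be the equation of $D$ there. Write $\eps_i=\eps_{\nu_i}$. For $\xi=\sum\xi_i\nu_i$ with $\xi_i\geq0$ we have
\begin{equation}\label{eq:local}
\Phi_\gamma(v_\xi)=\sum_{i=1}^n(\gamma-\eps_i)\xi_i-\frac\gamma m\,v_\xi(f).
\end{equation}
In particular, $\gamma_0\leq\gamma^{\tor}(X,D)\leq\gamma(X,D)$.

An arbitrary valuation $v$ determines a vector $\xi\in N$ by the rule $\langle u,\xi\rangle=v(\chi^u)$. We put
\[
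a(v):=A(v)-A(v_\xi)=A(v)-v(\partial_T).
\]
This nonnegative integer is the log discrepancy of $v$ with respect to $(X,\partial_T)$. It is the same on every toric model.

\begin{definition}
A maximal torus $T$ is \emph{adapted} to $v$ if $v(\partial_T)$ is as large as possible.
\end{definition}

Adapted tori exist because $v(\partial_T)$ is an integer bounded by $A(v)$.

Recall that $\beta\in M$ is a \emph{root} belonging to the ray $\nu$ if $\langle\beta,\nu\rangle=-1$ and $\langle\beta,\nu'\rangle\geq0$ for all other rays $\nu'$.

\begin{definition}\label{def:size}
The facet $F_\nu$ has \emph{size at most $\mu$} if $M\cap\nu^\perp$ has a basis $u_1,\dots,u_{n-1}$ with the following property. When the points of $F_\nu$ are written as $u_0+\sum t_iu_i$, each $t_i$ stays in an interval of length $\mu$, except that no condition is put on $t_{n-1}$ if $u_{n-1}$ is a root.
\end{definition}

\section{K-unstable toric Fano manifolds}

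The first part of the Main Theorem rests on a criterion valid in every dimension.

\begin{theorem}\label{thm:criterion}
Let $X$ be a toric Fano manifold. Suppose that some $\kappa\leq1$ has the following two properties.
\begin{enumerate}
\item[(i)] If $T$ is adapted to $v$, then $S(v)\leq S(v_\xi)+\kappa\,a(v)$.
\item[(ii)] If $\eps_\nu>0$, then $F_\nu$ has size at most $\mu_\nu$, where $\kappa+\mu_\nu\eps_\nu\leq1+\gamma_0$.
\end{enumerate}
Then $\gamma(X,D)=\gamma^{\tor}(X,D)$ for every $m\geq1$ and every smooth $D\in|-mK_X|$.
\end{theorem}

We now list the manifolds to which we apply it. Let $e_1,e_2$ be the standard basis of $\ZZ^2$, let $e_0=e_1+e_2$, and put
\begin{gather*}
\Sigma_0=\{e_1,e_2,-e_0\},\qquad\Sigma_1=\{e_1,e_2,\pm e_0\},\qquad\Sigma_2=\{\pm e_1,\pm e_2,e_0\},\\
\Sigma_3=\{\pm e_1,\pm e_2,\pm e_0\},\qquad\Sigma'=\{\pm e_1,e_2\}.
\end{gather*}
The sets of rays of $S_1$ and $S_2$ are $\Sigma_1$ and $\Sigma_2$. By the classification in \cite{Bat81,WW82}, the rays of a K-unstable toric Fano threefold are the elements of a set $\Sigma\subset\ZZ^2\times\{0\}$ together with
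\[
\nu_+=(0,0,1),\qquad\nu_-=(\eta,-1),
\]
where $\Sigma$ and $\eta\in\ZZ^2$ are given in Table~\ref{table}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
X&\Sigma&\eta&d&d\,b'&d\,\gamma_0&\sigma&d(1-\kappa)&d\max\mu_\nu\eps_\nu\\ \hline
S_1&\Sigma_1&&12&(1,1)&2&-e_0&2&2\\
S_2&\Sigma_2&&21&(2,2)&4&-e_1,-e_2&2&4\\ \hline
2.33&\Sigma_0&e_1&8&(2,-1)&2&e_2,-e_0&1&3\\
2.35&\Sigma'&e_1-e_2&14&(3,1)&3&-e_1&3&6\\
2.36&\Sigma'&2e_1-e_2&62&(24,16)&24&-e_1&23&32\\
3.26&\Sigma'\cup\{e_2-e_1\}&e_1-e_2&184&(21,43)&43&-e_1,\nu_+,\nu_-&11&43\\
3.28&\Sigma_1&0&12&(1,1)&2&-e_0&0&2\\
3.29&\Sigma'\cup\{e_0\}&e_1-e_2&200&(63,33)&96&-e_1&63&96\\
3.30&\Sigma_1&e_1&25&(8,-2)&8&e_2,-e_0&2&8\\
3.31&\Sigma_1&e_0&13&(2,2)&4&-e_0&0&4\\
4.9&\Sigma_2&-e_1&160&(-10,21)&21&e_1,-e_2&10&21\\
4.10&\Sigma_2&0&21&(2,2)&4&-e_1,-e_2&2&4\\
4.11&\Sigma_2&e_1&176&(42,11)&53&-e_1,-e_2&11&53\\
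4.12&\Sigma_2&e_0&184&(37,37)&74&-e_1,-e_2&37&74\\
5.2&\Sigma_3&e_0&72&(5,5)&10&-e_1,-e_2&5&10
\end{array}
\]
\caption{The integer $d$ is a common denominator. The last three columns are explained in Section~\ref{sec:check}.}\label{table}
\end{table}

For these threefolds, $P=\{(u,h)\mid u\in\Pi,\ -1\leq h\leq1+\langle u,\eta\rangle\}$, where
\[
\Pi=\{u\in\mathbb R^2\mid\langle u,\nu\rangle\geq-1\text{ for }\nu\in\Sigma,\ \langle u,\eta\rangle\geq-2\}.
\]
Let $b'$ be the barycenter of $\Pi$ for the density $\rho(u)=2+\langle u,\eta\rangle$. For the surfaces, put $\Pi=P$ and $b'=b$. Then
\[
\eps_\nu=\langle b',\nu\rangle\quad\text{for }\nu\in\Sigma,\qquad\eps_{\nu_\pm}=\tfrac12\langle b',\eta\rangle .
\]
The values of $b'$ come from the following integrals over $\Pi$. For $\Sigma_0,\dots,\Sigma_3$, the integrals of $1,u_i,u_i^2,u_1u_2$ are respectively
\[
\left(\tfrac92,0,\tfrac94,-\tfrac98\right),\quad\left(4,\tfrac13,2,-\tfrac43\right),\quad\left(\tfrac72,\tfrac13,\tfrac{13}{12},-\tfrac5{24}\right),\quad\left(3,0,\tfrac56,-\tfrac5{12}\right).
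\]
For 2.35, 2.36, 3.26 and 3.29, the integrals of $\rho,u_1\rho,u_2\rho$ are respectively
\[
\left(\tfrac{28}3,2,\tfrac23\right),\quad\left(\tfrac{31}3,4,\tfrac83\right),\quad\left(\tfrac{23}3,\tfrac78,\tfrac{43}{24}\right),\quad\left(\tfrac{25}3,\tfrac{21}8,\tfrac{11}8\right).
\]

\begin{theorem}\label{thm:check}
Every manifold in Table~\ref{table} satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{theorem}

The counterexamples live on the higher-dimensional analogs of $S_1$ and 2.36.

\begin{theorem}\label{thm:counter}
Let $n\geq6$ and $X=\PP_{\PP^{n-1}}(\OO\oplus\OO(n-1))$. Then some smooth $D\in|-K_X|$ satisfies $\gamma(X,D)>\gamma^{\tor}(X,D)$.
\end{theorem}

If $b=0$, then $\gamma(X,D)=\gamma^{\tor}(X,D)=0$. So the Main Theorem follows from these three theorems, Proposition~\ref{prop:R} and \eqref{eq:Rtor}. We prove them in the next section, and then deduce Theorems~A and~B.

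\section{Proofs}

Fix a valuation $v$ and a maximal torus $T$, and let $\xi\in N$ be the associated vector. Grade $\CC[M]$ by $\xi$. Sending $\chi^u$ to its class in the graded ring of $v$ defines a graded homomorphism from $\CC[M]$ to a domain. Its kernel is a homogeneous prime ideal. Let
\[
W=W(v)\subset T
\]
be the subvariety defined by this ideal. Thus a nonzero homogeneous $h\in\CC[M]$ vanishes on $W$ if and only if $v(h)>v_\xi(h)$.

\begin{lemma}\label{lem:adj}
Let $0\neq f\in\CC[M]$ and $t>0$. If $(T,t\dv(\ini_\xi f))$ is log canonical at a general point of $W$, then $t\,(v(f)-v_\xi(f))\leq a(v)$.
\end{lemma}

\begin{proof}
If $\xi=0$, then $W$ is the center of $v$ on $T$, and the claim is the definition of log canonicity. Suppose that $\xi\neq0$. Dividing $f$ by a monomial, we may assume that $v_\xi(f)=0$. The affine toric variety of the cone $\mathbb R_{\geq0}\xi$ is $U=\Af^1\times G$, where the torus $G=\{0\}\times G$ is its boundary. We have $W=\Gm\times W'$, where $W'\subset G$ is the center of $v$ on $U$. The function $f$ is regular on $U$ and restricts to $\ini_\xi f$ on $G$. By inversion of adjunction (\cite[Section~5.4]{KM98}), the pair $(U,G+t\dv f)$ is log canonical at a general point of $W'$. Hence $t\,v(f)\leq A_{U,G}(v)=a(v)$.
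\end{proof}

\begin{lemma}\label{lem:top}
Let $T''$ be a torus, and let $f$ be a nonzero polynomial in $x_1,\dots,x_r$ with coefficients in $\CC[T'']$. Let $g\,x^\alpha$ be its highest term in the lexicographic order. Suppose that $t\alpha_i\leq1$ for all $i$ and that $(T'',t\dv g)$ is log canonical at $y$. Then $(\Af^r\times T'',t\dv f)$ is log canonical at $(x,y)$ for every $x\in\Af^r$.
\end{lemma}

\begin{proof}
Choose positive integers $\omega_i$ such that $\alpha$ is the only exponent of $f$ of maximal $\omega$-degree. The polynomials $f_s=s^{\omega\cdot\alpha}f(s^{-\omega_1}x_1,\dots,s^{-\omega_r}x_r)$ form a family over $\Af^1$ with $f_0=g\,x^\alpha$. For $s\neq0$, the log canonical threshold of $f_s$ at $(s^{\omega_1}x_1,\dots,s^{\omega_r}x_r,y)$ equals that of $f$ at $(x,y)$. By semicontinuity (\cite{DK01}), it is at least the threshold of $f_0$ at $(0,y)$, which is at least $t$.
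\end{proof}

\begin{lemma}\label{lem:root}
Suppose that $T$ is adapted to $v$. Let $\beta_1,\dots,\beta_l$ be roots belonging to the same ray $\nu$. Then no function $h=1+\sum c_i\chi^{\beta_i}$ vanishes on $W$. In particular, $\chi^\beta$ is nonconstant on $W$ for every root $\beta$.
\end{lemma}

\begin{proof}
Suppose that $h$ vanishes on $W$. Replacing $h$ by its component of degree zero, we may assume that $v(h)>0$. In the Cox ring of $X$, each $x_\nu\chi^{\beta_i}$ is a monomial in the variables other than $x_\nu$, of the same degree as $x_\nu$. So the substitution $x_\nu\mapsto x_\nu h$, with the other variables fixed, defines an automorphism of $X$ (\cite[Section~4]{Cox95}). It pulls $\partial_T$ back to $\partial_T+\dv h$. This divisor is the boundary $\partial_{T'}$ of a conjugate torus $T'$, and $v(\partial_{T'})>v(\partial_T)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
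Put $\gamma=\gamma^{\tor}(X,D)\geq\gamma_0$. We must show that $\Phi_\gamma(v)\geq0$ for every valuation $v$. Choose $T$ adapted to $v$ and a maximal cone containing $\xi$, and use the notation of \eqref{eq:local}. Then $v(x_i)=\xi_i\geq0$, so $v$ has a center on the chart $\Af^n$. By (i) and \eqref{eq:toricS},
\begin{equation}\label{eq:start}
\Phi_\gamma(v)\geq\sum_{i=1}^n(\gamma-\eps_i)\xi_i+(1+\gamma-\kappa)\,a(v)-\frac\gamma m\,v(f).
\end{equation}
We are done if $v(f)=0$. Otherwise the center of $v$ lies on $D$. Since $D$ is smooth, we may number the coordinates so that $v(\partial f/\partial x_1)=0$.

\medskip
\emph{Step 1: splitting $a(v)$.} Let $v'$ be the restriction of $v$ to $\CC(x_2,\dots,x_n)$. It is trivial or divisorial. Let $A(v')$ be its log discrepancy on $\Af^{n-1}$. We claim that
\begin{equation}\label{eq:restrict}
A(v)\geq A(v')+v(h)\qquad\text{for } h=x_1\text{ and for }h=f.
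\end{equation}
This is clear if $v'$ is trivial, because $\dv h$ is smooth. Otherwise $v'=c\cdot\ord_G$ for a prime divisor $G$ on a smooth model $Z$ of $\Af^{n-1}$. The center of $v$ on $\Af^1\times Z$ dominates $G$. At the generic point of this center, $\partial h/\partial x_1$ is a unit, so $\Af^1\times G+\dv h$ has normal crossings. The log discrepancy of $v$ on $\Af^1\times Z$ is therefore at least $c+v(h)$. The relative canonical divisor over $\Af^n$ contributes a further $A(v')-c$. This proves \eqref{eq:restrict}.

Write $a(v)=a_1+a_2$, where
\[
a_1=A(v')-\sum_{i\geq2}\xi_i,\qquad a_2=A(v)-A(v')-\xi_1 .
\]
Then $a_1=a(v')\geq0$, computed on the torus with character lattice $M\cap\nu_1^\perp$. By \eqref{eq:restrict}, we have $a_2\geq\max\{0,v(f)-\xi_1\}$.

\medskip
\emph{Step 2: comparison with a toric valuation.} Put $g=f(0,x_2,\dots,x_n)$ and
\[
s=\min\{\xi_1,v_\xi(g)\},\qquad q=\min\{\xi_1,v(f)\}-s .
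\]
Since $x_1$ divides $f-g$, we have $v(f)\geq s$. Together with Step~1, this gives
\begin{equation}\label{eq:q}
0\leq q\leq\xi_1-s,\qquad v(f)\leq s+q+a_2 .
\end{equation}
The toric valuation with weights $(s,\xi_2,\dots,\xi_n)$ takes a value at least $s$ on $f$, and $\Phi_\gamma$ is nonnegative on it. So \eqref{eq:local} gives
\[
(\gamma-\eps_1)s+\sum_{i\geq2}(\gamma-\eps_i)\xi_i\geq\frac\gamma m\,s .
\]
Inserting this and \eqref{eq:q} into \eqref{eq:start}, we obtain
\[
\Phi_\gamma(v)\geq(\gamma-\eps_1)(\xi_1-s)+(1+\gamma-\kappa)(a_1+a_2)-\frac\gamma m(q+a_2).
\]
The first term on the right is at least $(\gamma-\eps_1)q/m$, and the coefficient of $a_2$ is at least $1-\kappa\geq0$. Hence
\begin{equation}\label{eq:end}
\Phi_\gamma(v)\geq(1+\gamma-\kappa)\,a_1-\frac{\eps_1}{m}\,q .
\end{equation}

\medskip
\emph{Step 3: bounding $q$.} By \eqref{eq:end}, we may assume that $\eps_1>0$ and $q>0$. Then $s<\xi_1$, so $g\neq0$ and $s=v_\xi(g)$. Since $v(g)\geq\min\{\xi_1,v(f)\}$, we have $q\leq v(g)-v_\xi(g)$.

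Let $\mu=\mu_{\nu_1}$, and take a basis $u_1,\dots,u_{n-1}$ as in Definition~\ref{def:size}. The exponents of $g$ lie in a translate of $mF_{\nu_1}$. So, up to a monomial factor, $\ini_\xi g$ is a polynomial of degree at most $m\mu$ in each variable $\chi^{u_i}$, except possibly in $\chi^{u_{n-1}}$ when $u_{n-1}$ is a root. In that case $\chi^{u_{n-1}}$ is nonconstant on $W(v')$ by Lemma~\ref{lem:root}, because $W(v')$ is the closure of the image of $W(v)$.

Apply Lemma~\ref{lem:top}, taking for $T''$ the torus with coordinate $\chi^{u_{n-1}}$ if $u_{n-1}$ is a root, and a point otherwise. It shows that $\frac1{m\mu}\dv(\ini_\xi g)$ is log canonical at a general point of $W(v')$. Lemma~\ref{lem:adj}, applied to $v'$, now gives $q\leq m\mu a_1$. By \eqref{eq:end} and (ii),
\[
\Phi_\gamma(v)\geq(1+\gamma_0-\kappa-\mu\eps_1)\,a_1\geq0 .
\]
This proves Theorem~\ref{thm:criterion}.

\subsection{Proof of Theorem~\ref{thm:check}}\label{sec:check}
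Condition (i) will come from the following estimate.

\begin{lemma}\label{lem:S}
Let $\sigma=\{\nu_1,\dots,\nu_r\}$ be a set of linearly independent rays, and let $\pi\colon T\to T''$ be the quotient by the subtorus they generate. Let $\kappa\geq1+\eps_{\nu_i}$ for all $i$. Suppose that one of the following holds:
\begin{enumerate}
\item $\pi(W)$ is dense in $T''$;
\item $\pi(W)$ is dense in a prime divisor $\Gamma\subset T''$, and the closure $Y\subset X$ of $\pi^{-1}(\Gamma)$ satisfies $S(\ord_Y)\leq\kappa$.
\end{enumerate}
Then $S(v)\leq S(v_\xi)+\kappa\,a(v)$.
\end{lemma}

\begin{proof}
Grade $H^0(X,-kK_X)$ by giving $\chi^u$ the degree $(\langle u,\xi\rangle,-\langle u,\nu_1\rangle,\dots,-\langle u,\nu_r\rangle)$. Order the degrees lexicographically, and filter the space by the lowest degree that occurs in a section. Any two filtrations of a vector space have a common compatible basis. Choose a basis $f_1,\dots,f_{N_k}$ compatible with this filtration and with that of $v$. The lowest components $\bar f_j$ of the $f_j$ then form a homogeneous basis. For $F=\prod f_j$, the equality $v(\partial_T)=v_\xi(\partial_T)$ gives
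\begin{equation}\label{eq:F}
v(F)-v_\xi(F)=kN_k\left(S^{(k)}(v)-S^{(k)}(v_\xi)\right).
\end{equation}

The $\nu_i$ and a splitting of $\pi$ define a finite \'etale map $\Gm^r\times T''\to T$. Pull $\ini_\xi F$ back by this map and multiply by $(x_1\cdots x_r)^{kN_k}$, where the $x_i$ are the coordinates of $\Gm^r$. The result is a polynomial in the $x_i$. Its highest term $g\,x^\alpha$ comes from $\prod\bar f_j$. As the $\bar f_j$ form a homogeneous basis,
\[
\alpha_i=\sum_{u\in kP\cap M}(\langle u,\nu_i\rangle+k)=kN_k\,S^{(k)}(\ord_{D_{\nu_i}}).
\]
In case (2) we also have $\ord_\Gamma g\leq kN_k\,S^{(k)}(\ord_Y)$.

Let $\kappa'>\kappa$ and let $k$ be large. Since $S(\ord_{D_{\nu_i}})=1+\eps_{\nu_i}$, Lemma~\ref{lem:top} applies with $t=1/(kN_k\kappa')$ at a general point $y$ of $\pi(W)$. So $t\dv(\ini_\xi F)$ is log canonical at a general point of $W$. By Lemma~\ref{lem:adj} and \eqref{eq:F}, we get $S^{(k)}(v)-S^{(k)}(v_\xi)\leq\kappa'a(v)$. Now let $k\to\infty$ and $\kappa'\to\kappa$.
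\end{proof}

\emph{Condition (i).} Take $\sigma$ and $\kappa$ from Table~\ref{table}. In each row, $1+\eps_\nu\leq\kappa\leq1$ for all $\nu\in\sigma$. Let $T$ be adapted to $v$. We check that (1) or (2) of Lemma~\ref{lem:S} holds.

For $S_2$ and 3.26, the torus $T''$ is a point. For $S_1$, its character lattice is generated by the root $(1,-1)$. For the threefolds where $\sigma$ has two elements, it is generated by the root $(0,0,1)$. In all these cases (1) holds by Lemma~\ref{lem:root}. Five threefolds remain.

For 2.35, 2.36 and 3.29, the torus $T''$ has coordinates $y_1=\chi^{(0,1,0)}$ and $y_2=\chi^{(0,0,1)}$. Both exponents are roots belonging to $\nu_-$, and their difference is a root as well. By Lemma~\ref{lem:root}, $\pi(W)$ lies on no line $c_0+c_1y_1+c_2y_2=0$. So either (1) holds, or $\pi(W)$ is dense in a curve $\Gamma$ of degree $l\geq2$. In the second case the equation of $\Gamma$ has divisor $Y-lD_{\nu_-}$ on $X$, so $S(\ord_Y)\leq\frac12(1+\eps_{\nu_-})$. This bound equals $\frac{15}{28}$, $\frac{39}{62}$ and $\frac{43}{80}$ respectively, and it is at most $\kappa$.

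The threefolds 3.28 and 3.31 are $\PP^1$-bundles over $\PP^1\times\PP^1$, and $\pi$ is the bundle map. The coordinates of the two factors are given by the roots $(1,-1,0)$ and $(0,0,1)$. By Lemma~\ref{lem:root}, either (1) holds, or $\pi(W)$ is dense in a curve $\Gamma$ whose two degrees are both positive. The slices $u_1+u_2=\mathrm{const}$ of $P$ are rectangles with sides at most $3$. Hence $H^0(X,-kK_X)$ is a sum of spaces $H^0(\PP^1\times\PP^1,\OO(i,j))$ with $i,j\leq3k$. It follows that $\mathrm{vol}(-K_X-tY)$ is at most $(1-\frac t3)^2(-K_X)^3$ for $t\leq3$ and vanishes for $t\geq 3$. Thus $S(\ord_Y)\leq1=\kappa$.

\medskip
\emph{Condition (ii).} Let $\nu\in\Sigma$ with $\eps_\nu>0$. The size of $F_\nu$ is at most the lattice length of the corresponding edge of $\Pi$; on a threefold this is because $(0,0,1)$ is a root orthogonal to $\nu$. This length is $1$, with the following exceptions.
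\begin{itemize}
\item It is $2$ for $e_1$ and $e_2$ on $S_1$, 2.35, 3.28 and 3.31, for $e_2$ on 2.36, for $e_1$ on 3.26, and for $-e_1$ on 4.9. Here we take $\mu_\nu=2$.
\item It exceeds $1$ for $e_1$ on 2.33 and 3.30. But there $(0,1,0)$ is a root and $-1\leq h\leq0$ on $F_{e_1}$, so we can still take $\mu_{e_1}=1$.
\end{itemize}

The rays $\nu_\pm$ are exchanged by a symmetry of the fan, and $F_{\nu_+}=\Pi\times\{-1\}$. For 2.33 we take $\mu_{\nu_\pm}=3$. In the other cases with $\eps_{\nu_\pm}>0$ we can take $\mu_{\nu_\pm}=2$:
\begin{itemize}
\item for $\Sigma_2$ and $\Sigma_3$, we have $\Pi\subset[-1,1]^2$;
\item for 2.35, 2.36 and 3.29, we have $|u_1|\leq1$ on $\Pi$, and $(0,1,0)$ is a root;
\item for 3.30 and 3.31, we have $|u_1+u_2|\leq1$ on $\Pi$, and $(1,-1,0)$ is a root.
\end{itemize}

These choices give the last column of Table~\ref{table}. In every row it is at most $d\gamma_0+d(1-\kappa)$, which is condition (ii).

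\subsection{Proof of Theorem~\ref{thm:counter}}
For $0<c<n$, let $X_{n,c}=\PP_{\PP^{n-1}}(\OO\oplus\OO(c))$. Its Cox coordinates are $x_0,\dots,x_{n-1},z,w$, where $E=\{z=0\}$ is the negative section. The numbers $\eps_\nu$ attached to $z$, $w$ and $x_i$ are $\gamma_0$, $-\gamma_0$ and $\frac cn\gamma_0$. Here $\gamma_0$ is the mean of $u\in[-1,1]$ for the density $(n+cu)^{n-1}$. An anticanonical divisor has an equation
\begin{equation}\label{eq:cox}
w^2f_{n-c}(x)+wz\,f_n(x)+z^2f_{n+c}(x)=0,
\end{equation}
where $f_i$ is a form of degree $i$. Changing the maximal torus amounts to a linear change of the $x_i$ and a substitution $w\mapsto w+z\,h(x)$ with $\deg h=c$. This substitution preserves $f_{n-c}$, and it preserves $f_n$ modulo $f_{n-c}$.

A toric valuation $v$ assigns nonnegative weights $\alpha_i,\alpha_z,\alpha_w$ to the Cox coordinates. Write $\wt(h)$ for the least weight of a monomial of a form $h(x)$. Let $\gamma=\theta\gamma_0$ with $\theta\geq1$. The first two terms of \eqref{eq:cox} show that
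\[
\theta\,v(D)\leq\bigl(2\alpha_w+\wt(f_{n-c})\bigr)+(\theta-1)\bigl(\alpha_w+\alpha_z+\wt(f_n)\bigr).
\]
Inserting this into \eqref{eq:local}, we find that $\alpha_z$ and $\alpha_w$ cancel, and
\begin{equation}\label{eq:bundle}
\frac{\Phi_\gamma(v)}{\gamma_0}\geq\left(\theta-\frac cn\right)\sum_i\alpha_i-\wt(f_{n-c})-(\theta-1)\wt(f_n).
\end{equation}

We estimate the right side as follows. Let $V$ be a space of linear forms with weighted coordinates, and let $l_1,\dots,l_r$ be a basis of a proper subspace $U\subset V$. Let $h$ be a form whose image in $\mathrm{Sym}(V/U)$ is nonzero and semistable under $\mathrm{SL}(V/U)$. Then
\begin{equation}\label{eq:HM}
\sum_{j=1}^r\wt(l_j)+\frac{\dim V/U}{\deg h}\,\wt(h)\leq\sum_i\alpha_i .
\end{equation}
Indeed, the weight filtration of $V$ induces filtrations of $U$ and $V/U$ whose total weights add up to $\sum\alpha_i$. The total weight of $U$ bounds the first term. That of $V/U$ bounds the second, by the Hilbert-Mumford criterion.

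\begin{lemma}\label{lem:bundle}
Let $X=X_{n,n-1}$ and let $D\in|-K_X|$ be smooth. Then $\gamma^{\tor}(X,D)\geq\frac{2n-1}{n}\gamma_0$. Equality holds if the restriction of $f_n$ to the hyperplane $f_1=0$ is nonzero and semistable.
\end{lemma}

\begin{proof}
Since $D$ is irreducible, $f_1\neq0$. Choose coordinates with $f_1=x_0$. The blowup of $\{z=x_0=0\}$ gives a toric valuation on which $\Phi_\gamma=\gamma-\frac{2n-1}{n}\gamma_0$. This proves the inequality. For $\theta=\frac{2n-1}n$ and any maximal torus, the right side of \eqref{eq:bundle} is $\sum\alpha_i-\wt(f_1)-\frac{n-1}n\wt(f_n)$. Under the hypothesis on $f_n$, it is nonnegative by \eqref{eq:HM}.
\end{proof}

We will destabilize by a multiple quadric, which is also what causes the first wall for quartic surfaces in \cite{ADL23}. Let $n\geq6$, $j=\lfloor n/2\rfloor$ and $q=x_1^2+\dots+x_{n-1}^2$. Define $D\subset X_{n,n-1}$ by
\[
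w^2x_0+wz\,x_1^{n-2j}q^j+z^2f_{2n-1}(x)=0,
\]
where $f_{2n-1}$ is general. By Bertini's theorem, $D$ is smooth away from $\{z=x_0=0\}$. Along this locus the derivative in $x_0$ is $w^2\neq0$. So $D$ is smooth.

The form $x_1^{n-2j}q^j$ is semistable as a form in $n-1$ variables. This is clear for even $n$. For odd $n$, take any weighted coordinates on the span of $x_1,\dots,x_{n-1}$, and apply \eqref{eq:HM} to $h=q$ with $U=0$ and with $U=\CC x_1$. This gives
\[
j\wt(q)\leq\sum\alpha_i,\qquad\wt(x_1)+\left(j-\tfrac12\right)\wt(q)\leq\sum\alpha_i .
\]
Hence $\wt(x_1q^j)\leq\frac{n}{n-1}\sum\alpha_i$, as required. By Lemma~\ref{lem:bundle},
\[
\gamma:=\gamma^{\tor}(X,D)=\gamma_0+\eps,\qquad\text{where }\eps=\tfrac{n-1}n\gamma_0 .
\]

The divisors $E$, $H=\{x_0=0\}$ and $Y=\{q=0\}$ cross normally along their common intersection. Let $v$ be the monomial valuation with weights $j,2j,1$ along them. Then $A(v)=3j+1$ and $v(D)\geq2j$. The space $H^0(X,-kK_X)$ has a basis whose members are products of a monomial in $w,z,x_0,q$ and a harmonic form in $x_1,\dots,x_{n-1}$. This basis is compatible with each of $E$, $H$ and $Y$. Since $Y\sim2H$, we obtain
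\[
S(v)\geq j(1+\gamma_0)+2j(1+\eps)+\tfrac12(1+\eps).
\]
Using $j\geq3$ and $\eps\geq\frac56\gamma_0$, we conclude that
\[
\Phi_\gamma(v)\leq\tfrac12+\gamma_0-\left(j-\tfrac12\right)\eps\leq\tfrac12-\tfrac{13}{12}\gamma_0 .
\]
Finally, $n+(n-1)\gamma_0$ is the mean of $t\in[1,2n-1]$ for the density $t^{n-1}$. It exceeds the mean over $[0,2n-1]$, which is $\frac{n}{n+1}(2n-1)$. So $\gamma_0>\frac{n(n-2)}{n^2-1}>\frac12$. Thus $\Phi_\gamma(v)<0$, and $\gamma(X,D)>\gamma$.

\subsection{Proof of Theorem A}
By the Main Theorem, it suffices to compute $\gamma^{\tor}(S_i,C)$. Let $p\in C$ be a fixed point of a maximal torus. Name the toric coordinates $x,y$ at $p$ so that $\partial f/\partial x\neq0$ at $p$, and put $l=(C\cdot\{x=0\})_p$. Then $v_\xi(f)=\min\{\xi_x,l\xi_y\}$. For $\gamma\geq\gamma_0$, the function \eqref{eq:local} is nonnegative on the cone of $p$ if and only if it is nonnegative at $\xi=(l,1)$. This means that
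\begin{equation}\label{eq:surface}
\gamma\geq\frac{m(l\eps_x+\eps_y)}{ml+m-l}.
\end{equation}
Put $\ell=1-\eps/\gamma_0\geq 0$ for each boundary curve. The right side of \eqref{eq:surface} exceeds $\gamma_0$ if and only if $l\ell_x+\ell_y<l/m$. This requires $\ell_x<\frac1m$ and $\ell_y<\frac lm\leq-K_{S_i}\cdot\{x=0\}$.

On $S_1$, the pair formed by $\ell$ and the anticanonical degree is $(0,1)$ for $E$, $(\frac12,2)$ for a fiber, and $(2,3)$ for the remaining boundary curve. On $S_2$, it is $(0,1)$ for $B$, $(\frac12,1)$ for $A^j$, and $(\frac32,2)$ for the remaining two curves. So the right side of \eqref{eq:surface} exceeds $\gamma_0$ in exactly two situations.
\begin{enumerate}
\item The curve $\{x=0\}$ is $E$ or $B$, and $2l>m$. Here $\eps_x=\gamma_0$ and $\eps_y=\gamma_0/2$.
\item We have $m=1$, and $\{y=0\}$ is $E$ or $B$. If $l=1$, this is (1) with $x$ and $y$ exchanged. Otherwise the surface is $S_1$ and $l=2$, and \eqref{eq:surface} reads $\gamma\geq\frac13$.
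\end{enumerate}
Every point of $E$ is fixed by some maximal torus, and the fixed points on $B$ are always the points $B\cap A^j$. Since $C$ meets $E$, respectively $B$, in $m$ points counted with multiplicity, (1) occurs only with $l=k$. Apart from the exceptional case, where $\gamma^{\tor}=\max\{\frac14,\frac13\}$, we conclude that
\[
\gamma^{\tor}(S_i,C)=\gamma_0\cdot\max\left\{1,\ \frac{m(2k+1)}{2(mk+m-k)}\right\}.
\]
Substituting $\gamma_0=\frac16$ and $\gamma_0=\frac4{21}$ gives Theorem~A.

\subsection{Proof of Theorem B}
We may assume that $X$ is in Table~\ref{table}, and again we only need to compute $\gamma^{\tor}(X,D)$. For $\gamma\geq\gamma_0$, put $\ell_\nu=1-\eps_\nu/\gamma\geq0$. At a fixed point $p\in D$, let $k_i\leq\infty$ be the order of vanishing of $f$ along the $x_i$-axis. Then $v_\xi(f)\leq k_i\xi_i$ whenever $k_i$ is finite. So \eqref{eq:local} is nonnegative on the cone of $p$ provided that
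\begin{equation}\label{eq:contact}
\sum_i\ell_i/k_i\geq1 .
\end{equation}
If an axis does not lie in $D$, then its $k_i$ is at most its anticanonical degree.

Call $D_\nu$ \emph{rigid} if $\nu$ is a nonnegative combination of the other rays. Then $h^0(X,D_\nu)=1$, so this divisor does not depend on the torus. A general $D$ cuts an irreducible ample curve on each rigid divisor, and it is transverse to the rigid divisors and to their intersections.

\medskip
\emph{The ten threefolds with $R(X,D)=R(X)$.} Let $D$ be general and $\gamma=\gamma_0$. In each case there is one ray $\nu$ with $\eps_\nu=\gamma_0$, and $H=D_\nu$ is rigid. The point $Q=-b/\gamma_0$ lies on $F_\nu$, and its lattice distance from a facet $F_{\nu'}$ is $\ell_{\nu'}$. It suffices to show that $Q$ lies in the Newton polygon of the curve $C=D\cap H$ for every torus. This holds if \eqref{eq:contact} is satisfied at every fixed point on $C$, with the sum taken over the two axes in $H$.
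\begin{itemize}
\item For 2.35, $C$ is a smooth conic and both $\ell_i$ equal $\frac23$. The sum is at least $\frac23+\frac13$.
\item For 2.33, 3.28, 3.31, 4.10, 4.12 and 5.2, we have $H=\PP^1\times\PP^1$, and $Q$ is the center of the rectangle $F_\nu$. So each term is at least $\frac12$.
\item For 3.26, 3.29 and 4.9, one axis has degree $1$. The other is the intersection of $H$ with a rigid divisor $D_{\nu'}$, where $\nu'\in\Sigma$ is adjacent to $\nu$. So both $k_i$ equal $1$, and we need $\eps_{\nu'}+\eps_{\nu_\pm}\leq\gamma_0$. After multiplication by $d$, the worst cases are $22-11\leq43$, $63+15\leq96$ and $11+5\leq21$.
\end{itemize}

\medskip
\emph{The threefold 2.36.} This is $X_{3,2}$. By Lemma~\ref{lem:bundle}, $\gamma^{\tor}\geq\frac53\cdot\frac{12}{31}=\frac{20}{31}$, with equality for general $D$.

\medskip
\emph{The threefolds 3.30 and 4.11.} These are bundles over $\PP^1$ with fibers $S_1$ and $S_2$. The divisors $D_{e_0}$ and $D_{e_1}$ are rigid, and so is $D_{e_2}$ on 4.11. The curve $\Lambda=D_{e_0}\cap D_{e_1}$ is a section of degree $1$. The group generated by the roots $\pm(0,0,1)$ acts transitively on $\Lambda$, so a point of $D\cap\Lambda$ is fixed by some maximal torus. The blowup of this point has $\Phi_\gamma=2\gamma-\eps_{e_0}-\eps_{e_1}-\eps_{\nu_+}$. Hence every smooth $D$ satisfies $\gamma^{\tor}\geq\frac9{25}$ on 3.30 and $\gamma^{\tor}\geq\frac{29}{88}$ on 4.11.

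Now let $\gamma$ be this lower bound and let $D$ be general. The numbers $\ell_\nu$ are
\begin{align*}
(\ell_{e_0},\ell_{e_1},\ell_{\nu_\pm},\ell_{e_2},\ell_{-e_0})&=\tfrac19(3,1,5,11,15)&&\text{on 3.30},\\
(\ell_{e_0},\ell_{e_1},\ell_{\nu_\pm},\ell_{e_2},\ell_{-e_1},\ell_{-e_2})&=\tfrac1{58}(5,16,37,47,100,69)&&\text{on 4.11}.
\end{align*}
The rigid divisors above are Hirzebruch surfaces, on which no toric curve is ample. So $D$ contains no axis lying in one of them. A fixed point is given by $\nu_\pm$ and two adjacent rays of $\Sigma$, and we go through these pairs.
\begin{itemize}
\item At $\{e_0,e_1\}$, all $k_i$ equal $1$, and the sum in \eqref{eq:contact} is $1$. Indeed, the axes have degree $1$, except for the fiber of $D_{e_1}\to\PP^1$ on 3.30. A general $D$ is transverse to that fiber at the single point $D\cap\Lambda$.
\item On 3.30, the sum is at least $\frac{11}9$ at $\{e_0,e_2\}$, and at least $\frac{15}{18}+\frac59$ at $\{e_1,-e_0\}$.
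\item On 4.11, the sum is at least $\frac{5+47}{58}+\frac{37}{116}$ at $\{e_0,e_2\}$, at least $\frac{69}{58}$ at $\{e_1,-e_2\}$, and at least $\frac{100}{58}$ at $\{e_2,-e_1\}$.
\item For the remaining pair, both numbers $\ell_1,\ell_2$ exceed $1$. Anticanonical curves on $S_i$ that are worse than nodal form a set of codimension at least two, and sections of $-K_X$ restrict surjectively to each fiber. So all fibers of $D\to\PP^1$ are at worst nodal. Therefore $v_\xi(f)\leq\xi_1+\xi_2$, and \eqref{eq:local} is nonnegative.
\end{itemize}
This proves the first part of Theorem~B.

\medskip
\emph{The blowup of $\PP^3$ at a point.} This is 2.35, that is, $X_{3,1}$, with $\gamma_0=\frac3{14}$. The conic $D\cap E$ is given by the form $f_2$ in \eqref{eq:cox}. If it is smooth, the argument above gives $\gamma^{\tor}=\gamma_0$.

Suppose that it is singular. Since $D$ is smooth, $f_3$ vanishes at no singular point of the conic. So $f_2=l_1l_2$ with $l_1,l_2$ independent, and $f_3$ is nonzero modulo $l_1,l_2$. The toric valuation with weights $2,1,1$ on $z,l_1,l_2$ has $\Phi_\gamma=2\gamma-\frac47$, so $\gamma^{\tor}\geq\frac27$. For $\theta=\frac43$, the right side of \eqref{eq:bundle} is
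\[
\sum_i\alpha_i-\wt(l_1)-\wt(l_2)-\tfrac13\wt(f_3),
\]
which is nonnegative by \eqref{eq:HM}. Hence $\gamma^{\tor}=\frac27$ and $R(X,D)=\frac79$. This proves the second part of Theorem~B.

\end{document}
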